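\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rspace}{{\mathbb R}}
\newcommand{\Zspace}{{\mathbb Z}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\Del}[2]{{\rm Del}_{#1}({#2})}
\newcommand{\Ain}{A_{\it in}}
\newcommand{\Aon}{A_{\it on}}
\newcommand{\Aout}{A_{\it out}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\card}[1]{\#{#1}}
\newcommand{\scalprod}[2]{\langle #1, #2 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{A Lower Bound Theorem for Higher-order Delaunay Mosaics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine how small the order-$k$ Delaunay mosaic of $n$ points in general
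  position in $\Rspace^d$ can be.
  For $k \leq n/(d+1)$, we find the exact minimum number of cells of every dimension,
  and we construct one point set that attains all these minima at once.
  In particular, the minimum number of domains in the order-$k$ Voronoi tessellation is
  $n \binom{k+d-2}{d-1} - (k-1) \binom{k+d-1}{d-1}$.
  Summed over the first $k$ orders, the inequalities hold for all $k \leq n-d$.
  This proves the conjectured lower bound of $\Omega(k^d n)$ on the total size of the
  first $k$ mosaics, which goes back to Mulmuley (1990).
  For all remaining orders, we determine the minimum size of the mosaic up to a factor
  that depends only on $d$.
\end{abstract}

\noindent
\textbf{Keywords.} Delaunay mosaics, Voronoi tessellations, rhomboid tilings,
levels in arrangements, lower bounds.

\section{Introduction}
\label{sec:intro}

The order-$k$ Voronoi tessellation of a finite set $A \subseteq \Rspace^d$ groups the
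points of space according to their $k$ nearest neighbors in $A$ \cite{ShHo75}.
The dual complex, known as the order-$k$ Delaunay mosaic, carries the topology of the
region covered by at least $k$ of the equal balls centered at the points
\cite{EdOs18}.
The cost of storing either structure, and of computing with it, is governed by the number
of its cells, so it is a basic task to find the range of this number for given $d$, $k$,
and $n = \card{A}$.

In the plane, the task is well understood.
For points in general position, Lee \cite{Lee82} expresses the number of domains in terms
of the numbers of unbounded domains of lower orders.
Together with the bound of Alon and Gy\H{o}ri \cite{AlGy86}, his formula shows that there
are at least $k(n-k)+1$ domains if $k \leq n/2$, with equality for points in convex
position.
Already in $\Rspace^3$, different sets of $n$ points can have mosaics whose sizes are of
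different orders of magnitude; see \cite{BCES21} for relations between the counts and
\cite{EdOs20} for experiments.
At the upper end of the range, Clarkson and Shor \cite{ClSh89} prove that the first $k$
mosaics together have worst-case size
$\Theta(k^{\lceil (d+1)/2 \rceil} n^{\floor{(d+1)/2}})$, while the worst case for a single
order is an instance of the $k$-set problem; see \cite{Sel26} for recent progress.
At the lower end, the first $k$ mosaics are conjectured to always have total size
$\Omega(k^d n)$.
This conjecture goes back to Mulmuley \cite{Mul90}.
Edelsbrunner and Osang \cite{EdOs20} list it as open and point to the lack of tight bounds
for individual orders.

In this paper, we settle the lower end of the range, for individual orders as well as for
their sums.
Let $A$ be in general position and $k \leq n/(d+1)$.
We prove that the order-$k$ Delaunay mosaic has at least
\begin{align}
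  n \binom{k+d-2}{d-1} - (k-1) \binom{k+d-1}{d-1}
  \label{eqn:intro-vertices}
\end{align}
vertices, and that for every $0 \leq j < k$, at least
\begin{align}
  (n-j-d) \binom{j+d-1}{d-1}
  \label{eqn:intro-spheres}
\end{align}
spheres pass through $d+1$ of the points and enclose exactly $j$ others.
There are similar bounds for the cells of all other dimensions, and all of them are
attained simultaneously by points placed near $d$ circular arcs.
In this sense, the result is a counterpart for higher-order mosaics of Barnette's Lower
Bound Theorem for simplicial polytopes \cite{Bar73}.
After summing over the first $k$ orders, the inequalities hold for all $k \leq n-d$.
They show that the first $k$ mosaics have at least $k^d n / (d+1)!$ vertices, which proves
the conjecture, and in $\Rspace^3$ they are tight for all these $k$.
For fixed $d$, we finally show that the minimum size of the order-$k$ mosaic is
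$\Theta(k^{d-1} n)$ if $k \leq n/2$, and $\Theta((n-k)^d)$ if $k \geq n/2$.

The proofs are elementary, and the counting technique has a long history.
Exact identities obtained by random sampling appear in \cite{ClSh89}.
Clarkson \cite{Cla93} counts the local minima of a linear function at each level of an
arrangement, and Mulmuley \cite{Mul93} classifies all vertices by level and index.
The resulting matrix is the basis of Wagner's upper bounds \cite{Wag06}, and our
Lemma~\ref{lem:decomposition} is an affine relative of an identity of Streltsova and Wagner
\cite{StWa25}.
For Delaunay mosaics, Edelsbrunner, Garber, and Saghafian \cite{EGS25} show that the
simplices whose circumspheres enclose $j$ points cover the deep part of space
$\binom{j+d}{d}$ times, and that those with a given deep vertex cover its neighborhood
$\binom{j+d-1}{d-1}$ times.
The same two binomial coefficients are behind \eqref{eqn:intro-spheres}.
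What we add is that the simplices of index $0$ and $1$ yield lower bounds on all face
numbers, an argument that frees the summed bounds from any assumption on depth, and a
construction in which the simplices of higher index are absent.

We recall the rhomboid tiling and fix the notation in Section~\ref{sec:definitions}.
In Section~\ref{sec:combinatorial}, we split the face numbers of the tiling into a part
that depends only on $n$ and $d$ and a remainder, and we study the sign of the remainder.
We derive the lower bounds in Section~\ref{sec:bounds} and construct the sets that attain
them in Section~\ref{sec:extremal}.
Section~\ref{sec:remaining} treats the orders beyond $n/(d+1)$.
Extensions and the questions that remain open are the topic of
Section~\ref{sec:discussion}.

\section{Definitions}
\label{sec:definitions}

Throughout, $d \geq 2$, and $A \subseteq \Rspace^d$ is a set of $n \geq d+1$ points in
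\emph{general position}: no $d+1$ of them lie on a hyperplane, and no $d+2$ lie on a sphere.
It is convenient to describe a sphere by an affine function
$\varphi \colon \Rspace^d \to \Rspace$, namely as the solution set of
$\norm{x}^2 = \varphi(x)$.
Accordingly, we say that a point $a$ is \emph{inside}, \emph{on}, or \emph{outside}
$\varphi$ if $\norm{a}^2 - \varphi(a)$ is negative, zero, or positive, respectively.
Every affine function thus defines a partition $A = \Ain \sqcup \Aon \sqcup \Aout$.

The affine functions form a vector space of dimension $d+1$, in which each $a \in A$
defines the hyperplane $\varphi(a) = \norm{a}^2$.
By general position, any $d+1$ of these hyperplanes meet in a single point, and no $d+2$
have a point in common.
The functions that define a given partition form a relatively open cell of dimension
$d+1-\card{\Aon}$ in the arrangement of the hyperplanes.
The complex dual to this arrangement is the \emph{rhomboid tiling} of $A$ \cite{EdOs18}.
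It has one \emph{rhomboid}, $\varrho$, for each partition that occurs, and we write
$\Ain(\varrho)$, $\Aon(\varrho)$, $\Aout(\varrho)$ for the three parts.
The order-$k$ Delaunay mosaic, $\Del{k}{A}$, is a horizontal slice of the tiling.
We need only the combinatorial content of this fact.

\begin{proposition}[\cite{EdOs18}; see also {\cite[Section 2]{EdOs20}}]
  \label{prop:slices}
  For $1 \leq k \leq n-1$, the mosaic $\Del{k}{A}$ is a subdivision of a $d$-dimensional
  convex polytope.
  \begin{enumerate}
    \item Its vertices are the rhomboids with $\Aon = \emptyset$ and $\card{\Ain} = k$.
    \item For $1 \leq p \leq d$, its $p$-cells are slices of the rhomboids with
      $\card{\Aon} = p+1$ and $k-p \leq \card{\Ain} \leq k-1$, one for each such rhomboid.
  \end{enumerate}
\end{proposition}

Let $r_{p,j}$ be the number of rhomboids with $\card{\Aon} = p$ and $\card{\Ain} = j$,
which is zero for negative $j$, and collect these numbers in the polynomial
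$R(x,y) = \sum_{p,j} r_{p,j} x^p y^j$.
Writing $f_{p,k}$ for the number of $p$-cells of $\Del{k}{A}$, we have
\begin{align}
  f_{0,k} = r_{0,k}
  \qquad \text{and} \qquad
  f_{p,k} = \sum_{g=1}^{p} r_{p+1,k-g} \quad \text{for } 1 \leq p \leq d .
  \label{eqn:f-from-r}
\end{align}
The \emph{size} of the mosaic is its total number of cells.
For fixed $d$, it is within a constant factor of $f_{d,k}$, because every cell is a face of
a $d$-cell, and a $d$-cell has a bounded number of faces.

We call a set $\sigma \subseteq A$ of $d+1$ points a \emph{$d$-simplex}.
There is a unique affine function, $\varphi_\sigma$, that has all of $\sigma$ on it.
It describes the circumsphere of $\sigma$, and we write $\Ain(\sigma)$ and $\Aout(\sigma)$
for the points inside and outside.
Hence, $r_{d+1,j}$ counts the circumspheres that enclose exactly $j$ points.

\section{Combinatorial Properties}
\label{sec:combinatorial}

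The face numbers of the rhomboid tiling of $A$ are determined by the first-order Delaunay
mosaics of the subsets of $A$.
For $S \subseteq A$, let $K(S)$ be the collection of subsets $Q \subseteq S$ for which some
affine function has $Q$ on it and $S \setminus Q$ outside.
This is $\Del{1}{S}$ as an abstract simplicial complex, including the empty set.
We write
\begin{align*}
  F_S(z) = \sum_{Q \in K(S)} z^{\card{Q}}
\end{align*}
for its face polynomial.
We first study this polynomial for one subset, and then average over all subsets.

\subsection{Counting Simplices by Index}

Call $u \in \Rspace^d$ \emph{generic} if it lies on no hyperplane spanned by points of $A$.
For a $d$-simpl$\sigma$, we write $u = \sum_{a \in \sigma} \lambda_a(u) \, a$ with
barycentric coordinates $\lambda_a(u)$, none of which vanishes if $u$ is generic.
The \emph{index} of $\sigma$ with respect to $u$ is the number of negative coordinates.
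It is at most $d$ because the coordinates add up to $1$.
The next lemma is a form of the standard shelling argument.

\begin{lemma}
  \label{lem:index}
  Let $S \subseteq A$ have at least $d+1$ points, let $u$ be a generic point in the interior
  of its convex hull, and let $h_i(S)$ be the number of $d$-simplices in $K(S)$ of index $i$.
  Then
  \begin{align}
    F_S(z) = \sum_{i=0}^{d} h_i(S) \, z^i (1+z)^{d+1-i} .
    \label{eqn:f-from-h}
  \end{align}
  The numbers $h_i(S)$ do not depend on $u$, and we have $h_0(S) = 1$ and
  $h_1(S) = \card{S} - d - 1$.
\end{lemma}
\begin{proof}
  Let $P$ be the polyhedron of affine functions that satisfy $\varphi(a) \leq \norm{a}^2$ for
  all $a \in S$.
  By general position, $P$ is simple and contains no line.
  Its non-empty faces correspond to the sets $Q \in K(S)$, in such a way that the face $P_Q$
  consists of the functions in $P$ that have $Q$ on them.
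  The vertices of $P_Q$ are the $\varphi_\sigma$ with $Q \subseteq \sigma \in K(S)$.

  Since $u$ is a convex combination of points of $S$, the linear map
  $\varphi \mapsto \varphi(u)$ is bounded from above on $P$, so it attains its maximum over
  $P_Q$ at a vertex.
  For a vertex $\varphi_\sigma$ of $P_Q$ and any $\varphi \in P_Q$, we have
  \begin{align*}
    \varphi(u) - \varphi_\sigma(u)
      = \sum_{a \in \sigma \setminus Q} \lambda_a(u) \, \big( \varphi(a) - \norm{a}^2 \big) .
  \end{align*}
  The terms in parentheses are non-positive, and near $\varphi_\sigma$ they can be chosen
  independently.
  Therefore, $\varphi_\sigma$ is a maximum if and only if $\lambda_a(u) > 0$ for all
  $a \in \sigma \setminus Q$, and in this case it is the only maximum.
  It follows that each $Q \in K(S)$ is contained in exactly one $d$-simplex of $K(S)$ whose
  points with negative coordinates all belong to $Q$.
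  The sets assigned in this way to a simplex of index $i$ contribute $z^i (1+z)^{d+1-i}$ to
  $F_S(z)$, which proves \eqref{eqn:f-from-h}.

  The polynomials $z^i (1+z)^{d+1-i}$ are linearly independent, so $F_S$ determines the
  $h_i(S)$.
  The constant term gives $h_0(S) = 1$.
  Every $a \in S$ is a vertex of $K(S)$, as witnessed by
  $\varphi(x) = 2 \scalprod{a}{x} - \norm{a}^2$, so the linear term gives
  $(d+1) h_0(S) + h_1(S) = \card{S}$.
\end{proof}

In particular, $K(S)$ has at least $\card{S} - d$ $d$-simplices.
We call $S$ \emph{stacked} if there are no more, that is, if $h_i(S) = 0$ for all
$i \geq 2$.

\subsection{Averaging over Subsets}

We now choose $S$ at random, by deleting each point of $A$ independently with probability
$y$.
A particular subset is obtained with probability $(1-y)^{\card{S}} y^{n - \card{S}}$, so
expectations are polynomials in $y$, and we treat $y$ as an indeterminate.
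We will repeatedly use that two quantities have the same expectation modulo $y^k$ if they
agree for all subsets that miss fewer than $k$ points.

\begin{lemma}
  \label{lem:sampling}
  $\Exp [F_S(z)] = R \big( (1-y) z - y, \, y \big)$.
\end{lemma}
\begin{proof}
  Fix $Q \subseteq S \subseteq A$, and consider the affine functions that have $Q$ on them
  and $S \setminus Q$ outside.
  They form a relatively open convex polyhedron of dimension $d+1-\card{Q}$ if $Q \in K(S)$,
  and the empty set otherwise.
  This set is the disjoint union of the cells of the arrangement whose rhomboids satisfy
  $\Ain(\varrho) \cap S = \emptyset$ and $\Aon(\varrho) \cap S = Q$, and such a cell has
  codimension $\card{(\Aon(\varrho) \setminus S)}$ in it.
  If hyperplanes cut a non-empty open convex polyhedron into relatively open cells, then the
  number of cells of even codimension exceeds the number of cells of odd codimension by
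  one, by Euler's relation.
  Summing over $Q$ therefore gives
  \begin{align*}
    F_S(z) = \sum_{\varrho \,:\, \Ain(\varrho) \cap S = \emptyset}
      z^{\card{(\Aon(\varrho) \cap S)}} \, (-1)^{\card{(\Aon(\varrho) \setminus S)}} .
  \end{align*}
  In the expectation of the term for $\varrho$, each point of $\Ain(\varrho)$ contributes a
  factor $y$, and each point of $\Aon(\varrho)$ contributes a factor $(1-y) z - y$.
\end{proof}

The simplices of index $0$ and $1$ make the same contribution for every set of $n$ points.
It is described by the power series
\begin{align*}
  B(x,y) = (1+x)^{d+1} \, \frac{n(1-y) - d}{(1-y)^{d+1}}
         - (1+x)^{d} \, \frac{n(1-y) - d - 1}{(1-y)^{d}} .
\end{align*}
Using $d \binom{j+d}{d} = (j+d) \binom{j+d-1}{d-1}$, we find that the coefficient of
$x^p y^j$ in $B$ is
\begin{align}
  b_{p,j} = \binom{d+1}{p} (n-j-d) \binom{j+d-1}{d-1}
    - \binom{d}{p} \left[ n \binom{j+d-2}{d-2} - (d+1) \binom{j+d-1}{d-1} \right]
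  \label{eqn:b}
\end{align}
for $j \geq 0$, and we set $b_{p,j} = 0$ for $j < 0$.
For the remaining indices, $2 \leq i \leq d$, we set $h_i(S) = 0$ if $\card{S} \leq d$, and
we define the \emph{excess polynomial}
\begin{align}
  H_i(y) = \frac{\Exp [h_i(S)]}{(1-y)^{d+1}}
         = \sum_{\card{S} \geq d+1} h_i(S) \, (1-y)^{\card{S}-d-1} \, y^{n-\card{S}} .
  \label{eqn:H}
\end{align}

\begin{lemma}
  \label{lem:decomposition}
  Modulo $y^{n-d+1}$, we have
  \begin{align}
    R(x,y) \equiv B(x,y) + \sum_{i=2}^{d} H_i(y) \, (x+y)^i (1+x)^{d+1-i} .
    \label{eqn:decomposition}
  \end{align}
\end{lemma}
\begin{proof}
  For $\card{S} \geq d+1$, Lemma~\ref{lem:index} gives
  \begin{align*}
    F_S(z) = (1+z)^d \big( 1 + (\card{S} - d) z \big)
           + \sum_{i=2}^{d} h_i(S) \, z^i (1+z)^{d+1-i} .
  \end{align*}
  This also holds for $\card{S} = d$, when $K(S)$ contains all subsets of $S$.
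  The expectations of the two sides thus agree modulo $y^{n-d+1}$.
  We use $\Exp[\card{S}] = n(1-y)$ and substitute $z = (x+y)/(1-y)$, which is a power series
  in $y$ with coefficients in $\Zspace[x]$.
  By Lemma~\ref{lem:sampling}, the left-hand side becomes $R(x,y)$.
  Since $1+z = (1+x)/(1-y)$, the sum on the right-hand side becomes the sum in
  \eqref{eqn:decomposition}.
  Abbreviating $s = n(1-y) - d$, the remaining term is
  $(1+z)^d (1+sz) = s (1+z)^{d+1} - (s-1) (1+z)^d$, which is $B(x,y)$.
\end{proof}

\subsection{Signs of the Excess}

The excess polynomials are non-negative on the unit interval, but this says little about
their coefficients.
Indeed, every set of $d+1$ points is stacked, so $H_i(1) = 0$, and $H_i$ has a negative
coefficient unless it vanishes identically.
We show that the coefficients of low degree are non-negative, and so are all partial sums.
In both cases, the reason is that they count something, and we find out what they count by
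making a suitable choice of the point $u$ in Lemma~\ref{lem:index}.
We begin with a choice that serves all large subsets at the same time.

\begin{lemma}
  \label{lem:deep}
  Let $1 \leq k \leq n/(d+1)$ and $2 \leq i \leq d$.
  The coefficients of $y^0, y^1, \ldots, y^{k-1}$ in $H_i$ are non-negative.
\end{lemma}
\begin{proof}
  Call a subset of $A$ \emph{large} if it misses fewer than $k$ points.
  Any $d+1$ or fewer large subsets have at least $n - (d+1)(k-1) \geq d+1$ points in common,
  so the interiors of their convex hulls intersect.
  By Helly's theorem, the interiors of the convex hulls of all large subsets intersect.
  The intersection is open and therefore contains a generic point, $u$.

  Let $c_j$ be the number of $d$-simplices $\sigma \subseteq A$ that have index $i$ with
  respect to $u$ and satisfy $\card{\Ain(\sigma)} = j$.
  A $d$-simplex belongs to $K(S)$ if and only if $S$ contains $\sigma$ and avoids
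  $\Ain(\sigma)$.
  The expected number of simplices of index $i$ in $K(S)$ is therefore
  $(1-y)^{d+1} \sum_j c_j y^j$.
  For large $S$, the number of these simplices is $h_i(S)$.
  It follows that $H_i(y) \equiv \sum_j c_j y^j$ modulo $y^k$.
\end{proof}

For larger $k$, the convex hulls may have no common point, and $u$ has to depend on $S$.
We arrange that the index of a simplex depends on only one additional point of $S$.
This costs one factor of $1-y$, which amounts to passing to partial sums.

\begin{lemma}
  \label{lem:partial}
  For $2 \leq i \leq d$, all coefficients of $H_i(y) / (1-y)$ are non-negative.
\end{lemma}
\begin{proof}
  Fix a total order, $\prec$, on $A$.
  Given $S = \{ s_1 \prec s_2 \prec \ldots \prec s_m \}$ with $m \geq d+1$, set
  \begin{align*}
    u_S = \sum_{\ell=1}^{m} \varepsilon^\ell s_\ell \Big/ \sum_{\ell=1}^{m} \varepsilon^\ell
  \end{align*}
  for sufficiently small $\varepsilon > 0$.
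  This point lies in the interior of the convex hull of $S$.
  For any fixed non-zero affine function, the sign at $u_S$ is the sign at the first point of
  $S$ where the function does not vanish.
  In particular, $u_S$ is generic.

  Let $\sigma \subseteq S$ be a $d$-simplex.
  If $\sigma = S$, then its index with respect to $u_S$ is $0$.
  Otherwise, let $b$ be the first point of $S \setminus \sigma$.
  The coordinate $\lambda_a$ vanishes on $\sigma \setminus \{a\}$ and at no other point of
  $A$.
  Hence, $\lambda_a(u_S)$ is positive if $a \prec b$, and it has the sign of $\lambda_a(b)$
  if $b \prec a$.
  The index of $\sigma$ is therefore
  \begin{align*}
    {\rm ind}(\sigma, b) = \card{\{ a \in \sigma \mid b \prec a, \ \lambda_a(b) < 0 \}} ,
  \end{align*}
  which depends on $S$ only through $b$.

  Conversely, consider a $d$-simplex $\sigma \subseteq A$ and a point $b \in \Aout(\sigma)$,
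  and define
  \begin{align*}
    C(\sigma, b) = \Ain(\sigma) \cup \{ a \in A \setminus \sigma \mid a \prec b \} .
  \end{align*}
  We have $\sigma \in K(S)$, with $b$ the first point of $S \setminus \sigma$, if and only if
  $S$ contains $\sigma \cup \{b\}$ and avoids $C(\sigma,b)$.
  These two sets are disjoint, so this happens with probability
  $(1-y)^{d+2} y^{\card{C(\sigma,b)}}$.
  Adding the probabilities of the pairs with ${\rm ind}(\sigma,b) = i$ gives $\Exp[h_i(S)]$,
  and dividing by $(1-y)^{d+2}$, we obtain
  \[
    \frac{H_i(y)}{1-y} = \sum_{{\rm ind}(\sigma,b) = i} y^{\card{C(\sigma,b)}} . \qedhere
  \]
\end{proof}

\section{Lower Bounds}
\label{sec:bounds}

The bounds are the face numbers we get if the excess polynomials vanish.
Following \eqref{eqn:f-from-r}, we define them from the coefficients in \eqref{eqn:b}:
\begin{align*}
  \mu_{0,k} = b_{0,k}
  \qquad \text{and} \qquad
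  \mu_{p,k} = \sum_{g=1}^{p} b_{p+1,k-g} \quad \text{for } 1 \leq p \leq d .
\end{align*}
They depend only on $n$, $d$, $p$, and $k$.
Note that $b_{0,k}$ simplifies to \eqref{eqn:intro-vertices}, and $b_{d+1,j}$ is
\eqref{eqn:intro-spheres}.
In $\Rspace^3$, for example, we have
\begin{align*}
  \mu_{0,k} &= n \tbinom{k+1}{2} - (k-1) \tbinom{k+2}{2} , \\
  \mu_{3,k} &= (n-k-2) \tbinom{k+1}{2} + (n-k-1) \tbinom{k}{2} + (n-k) \tbinom{k-1}{2} .
\end{align*}

\begin{theorem}[Lower Bound Theorem]
  \label{thm:lower}
  Let $A$ be a set of $n$ points in general position in $\Rspace^d$.
  \begin{enumerate}
    \item If $1 \leq k \leq n/(d+1)$, then $f_{p,k} \geq \mu_{p,k}$ for all
      $0 \leq p \leq d$.
      Moreover, $r_{p,j} \geq b_{p,j}$ for all $0 \leq p \leq d+1$ and $j < k$.
    \item If $1 \leq k \leq n-d$, then
      $\sum_{\ell=1}^{k} f_{p,\ell} \geq \sum_{\ell=1}^{k} \mu_{p,\ell}$ for all
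      $0 \leq p \leq d$.
    \item If $1 \leq k \leq n-d$, then $f_{p,\ell} = \mu_{p,\ell}$ holds for all
      $0 \leq p \leq d$ and $1 \leq \ell \leq k$ if and only if every subset of $A$ that
      misses fewer than $k$ points is stacked.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Write $E(x,y)$ for the sum in \eqref{eqn:decomposition}.
  For $j \leq n-d$, its coefficient of $x^p y^j$ is $r_{p,j} - b_{p,j}$.
  Since $(x+y)^i (1+x)^{d+1-i}$ has non-negative coefficients, this difference is a
  non-negative combination of coefficients of degree at most $j$ of the excess polynomials.
  For $p = 0$, only degrees up to $j-2$ occur, because $E(0,y) = \sum_{i \geq 2} y^i H_i(y)$.
  By \eqref{eqn:f-from-r}, the difference $f_{p,k} - \mu_{p,k}$ is thus a non-negative
  combination of coefficients of degree less than $k$, for every $p$ and every $k \leq n-d$.
  As $k \leq n/(d+1)$ implies $k \leq n-d$, the first claim follows from
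  Lemma~\ref{lem:deep}.

  By Lemma~\ref{lem:partial}, all coefficients of $E(x,y)/(1-y)$ are non-negative, that is,
  \begin{align*}
    \sum_{j \leq J} r_{p,j} \geq \sum_{j \leq J} b_{p,j}
    \qquad \text{for all } 0 \leq p \leq d+1 \text{ and } J \leq n-d .
  \end{align*}
  For the vertices, the second claim is the case $J = k$, since $r_{0,0} = b_{0,0} = 1$.
  For the $p$-cells with $p \geq 1$, it is the sum of the inequalities for $p+1$ and
  $J = k-1, k-2, \ldots, k-p$.

  For the third claim, observe that by \eqref{eqn:H}, the term of lowest degree in
  $\sum_{i \geq 2} H_i$ comes from the largest subsets that are not stacked, and that no
  cancellation occurs in this term.
  If every subset that misses fewer than $k$ points is stacked, then each $H_i$ is divisible
  by $y^k$, and the equalities follow from the first paragraph.
  Conversely, the equalities for $p = d$ imply $r_{d+1,j} = b_{d+1,j}$ for all $j < k$, by
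  induction on $j$.
  The coefficient of $x^{d+1}$ in $E$ is $\sum_{i \geq 2} H_i$, so this sum is divisible by
  $y^k$, and every subset that is not stacked misses at least $k$ points.
\end{proof}

The conjecture on the total size follows by evaluating the sum for the vertices.

\begin{corollary}
  \label{cor:mulmuley}
  For $1 \leq k \leq n-d$, the Delaunay mosaics of orders $1$ to $k$ of $n$ points in general
  position in $\Rspace^d$ have at least
  \begin{align*}
    n \binom{k+d-1}{d} - d \binom{k+d}{d+1} + \binom{k+d}{d} - 1
      \;\geq\; \frac{k^d n}{(d+1)!}
  \end{align*}
  vertices in total.
  For fixed $d$, their total size is thus $\Omega(k^d n)$ for all $1 \leq k \leq n-1$.
\end{corollary}
\begin{proof}
  We rewrite $\mu_{0,\ell}$ as
  $n \binom{\ell+d-2}{d-1} - d \binom{\ell+d-1}{d} + \binom{\ell+d-1}{d-1}$ and sum over
  $1 \leq \ell \leq k$ to get the left-hand side.
  Its first two terms combine to $\big( n - \frac{d(k+d)}{d+1} \big) \binom{k+d-1}{d}$.
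  Since $k+d \leq n$, this is at least $\frac{n}{d+1} \cdot \frac{k^d}{d!}$.
  For $k > n-d$, we count only the first $n-d \geq k/(d+1)$ mosaics.
\end{proof}

\section{Extremal Sets}
\label{sec:extremal}

By the last part of Theorem~\ref{thm:lower}, we are looking for a set that remains stacked no
matter which points we delete, as long as we do not delete too many.
We place the points on the $d$ positive coordinate axes, where empty spheres are easy to
describe, and then apply an inversion that bends the axes into circular arcs.
The inversion rules out the empty half-spaces bounded by the coordinate hyperplanes, which
would otherwise give rise to extra simplices when we perturb the points.

Let $t_1, t_2, \ldots, t_n$ be distinct positive numbers whose $\binom{n}{2}$ pairwise
products are distinct; for example, take the first $n$ primes.
Let $e_1, e_2, \ldots, e_d$ be the standard basis of $\Rspace^d$, and define
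\begin{align*}
  X = \{ t_\ell \, e_i \mid 1 \leq \ell \leq n, \ 1 \leq i \leq d, \ \ell \equiv i \bmod d \}
  \qquad \text{and} \qquad
  o = (-1, -1, \ldots, -1) .
\end{align*}
Each axis carries at least $\floor{n/d}$ points of $X$.
A \emph{generalized sphere} is a function of the form
$g(x) = \alpha \norm{x}^2 - \scalprod{c}{x} + \gamma$ that is not identically zero.
Given $S \subseteq X$, we say that a set $\sigma \subseteq S$ of $d+1$ points is
\emph{supported in $S$} if there is a generalized sphere that vanishes on $\sigma$ and is
non-negative on $S \cup \{o\}$.

\begin{lemma}
  \label{lem:axes}
  If $S \subseteq X$ has a point on every axis, then at most $\card{S} - d$ sets are supported
  in $S$.
\end{lemma}
\begin{proof}
  Let $g$ be a generalized sphere that supports $\sigma$, and set
  $\psi(t) = \alpha t + \gamma/t$ for $t > 0$.
  On the $i$-th axis, we have $g(t e_i) = t \, (\psi(t) - c_i)$.
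  Hence, $\psi(t) \geq c_i$ whenever $t e_i \in S$, with equality if $t e_i \in \sigma$.

  Suppose first that $\alpha \leq 0$ and $\gamma \leq 0$.
  Then $\psi \leq 0$, and since $S$ has a point on every axis, $c_i \leq 0$ for all $i$.
  But now $g(o) = d \alpha + \sum_i c_i + \gamma \geq 0$ forces all coefficients of $g$ to
  vanish, which is excluded.
  So at least one of $\alpha$ and $\gamma$ is positive.

  Two of the $d+1$ points of $\sigma$ lie on the same axis, say $t e_i$ and $t' e_i$.
  For $s \neq s'$, the equation $\psi(s) = \psi(s')$ is equivalent to $\gamma = \alpha s s'$.
  It follows that $\gamma = \alpha t t'$, so both coefficients are positive, and we may scale
  $g$ such that $\alpha = 1$ and $\gamma = t t'$.
  Then $g(s e_i) = (s-t)(s-t')$, which shows that the two points are consecutive among the
  points of $S$ on their axis, and that $\sigma$ has no third point on this axis.
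  On each of the other $d-1$ axes, the points of $S$ have distinct values of $\psi$, because
  the pairwise products are distinct, and only the one with the smallest value can belong to
  $\sigma$.
  Since $\sigma$ has $d+1$ points, it contains all $d-1$ of these minimizers.
  The function $\psi$, and with it $\sigma$, is thus determined by the consecutive pair.
  There are $\card{S} - d$ such pairs.
\end{proof}

\begin{theorem}
  \label{thm:extremal}
  For all $d \geq 2$ and $n \geq d+1$, there is a set of $n$ points in general position in
  $\Rspace^d$ with $f_{p,k} = \mu_{p,k}$ for all $0 \leq p \leq d$ and $1 \leq k \leq n/d$.
  Hence, for $k \leq n/(d+1)$, the minimum number of $p$-cells in an order-$k$ Delaunay mosaic
  is exactly $\mu_{p,k}$.
\end{theorem}
\begin{proof}
  Let $\iota(x) = o + (x-o) / \norm{x-o}^2$ be the inversion with center $o$.
  If $G(x) = \alpha \norm{x-o}^2 - \scalprod{c}{x-o} + \gamma$ is a generalized sphere, then so
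  is
  \begin{align*}
    g(x) = \norm{x-o}^2 \, G(\iota(x)) = \alpha - \scalprod{c}{x-o} + \gamma \norm{x-o}^2 ,
  \end{align*}
  and $g(o) = \alpha$.
  Therefore, $\sigma$ is supported in $S$ if there is a generalized sphere with non-negative
  leading coefficient that vanishes on $\iota(\sigma)$ and is non-negative on $\iota(S)$.

  Let $A$ be a small perturbation of $\iota(X)$ in general position, and identify the subsets
  of $A$ with those of $X$.
  We claim that if the perturbation is small enough, then every $d$-simplex $\sigma \in K(S)$
  is supported in $S$.
  Otherwise, one of the finitely many pairs $(\sigma, S)$ violates this along a sequence of
  perturbations that converges to $\iota(X)$.
  Scale the functions $\norm{x}^2 - \varphi_\sigma(x)$ so that their coefficient vectors have
  unit length, and pass to a convergent subsequence.
  The limit is a generalized sphere with non-negative leading coefficient that vanishes on
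  $\iota(\sigma)$ and is non-negative on $\iota(S)$.
  So $\sigma$ is supported in $S$, which is a contradiction.

  Now let $k = \floor{n/d}$, and note that $k \leq n-d$.
  A subset $S$ that misses fewer than $k$ points has a point on every axis.
  By Lemma~\ref{lem:axes}, $K(S)$ has at most $\card{S} - d$ $d$-simplices, so $S$ is stacked.
  The two claims follow from the third and the first part of Theorem~\ref{thm:lower}.
\end{proof}

In three dimensions, we can do better and make every subset stacked.

\begin{proposition}
  \label{prop:three}
  Any $n \geq 4$ points on the curve $w(t) = (t - t^3, t^2, t^3)$, with $|t| \leq 1/6$, are in
  general position and satisfy $f_{p,k} = \mu_{p,k}$ for all $0 \leq p \leq 3$ and
  $1 \leq k \leq n-3$.
  In $\Rspace^3$, the second part of Theorem~\ref{thm:lower} is thus tight for every $k$.
\end{proposition}
\begin{proof}
  The restrictions of the non-zero affine functions to the curve are the non-zero polynomials
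  of degree at most $3$, so no four of the points are coplanar.
  For any affine $\varphi$, set $q(t) = \norm{w(t)}^2 - \varphi(w(t))$.
  Since $\norm{w(t)}^2 = t^2 - t^4 + 2 t^6$, the fourth derivative of $q$ is
  $720 t^2 - 24 < 0$.
  If $q$ vanishes at $\tau_1 < \tau_2 < \tau_3 < \tau_4$, then the error formula for polynomial
  interpolation shows that $q(t)$ has the sign of $- \prod_i (t - \tau_i)$ on the entire
  interval.
  Hence, no five points are cospherical, and the circumsphere of four points encloses the
  parts of the curve before $\tau_1$, between $\tau_2$ and $\tau_3$, and after $\tau_4$.
  A tetrahedron of $K(S)$ therefore consists of the first point of $S$, the last point, and
  two consecutive points in between.
  There are $\card{S} - 3$ such tetrahedra, so every subset of at least four points is stacked.
\end{proof}

\section{The Remaining Orders}
\label{sec:remaining}

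The inequality $f_{d,k} \geq \mu_{d,k}$ cannot hold for all orders.
There are always $\binom{n}{d+1}$ circumspheres, so a set that has too many of them with few
points inside must have too few with many points inside.
For the large orders, we use a different bound, which rests on a known result.
An \emph{$i$-facet} of $A$ is an oriented hyperplane spanned by $d$ points of $A$ that has
exactly $i$ points on its positive side.

\begin{proposition}[Aichholzer, Garc\'ia, Orden, and Ramos \cite{AGOR09}]
  \label{prop:facets}
  For $0 \leq i < \floor{n/(d+1)}$, the total number of $i'$-facets of $A$ with $i' \leq i$
  is at least $(d+1) \binom{i+d}{d}$.
\end{proposition}

\begin{lemma}
  \label{lem:pencil}
  If $0 \leq i < \floor{n/(d+1)}$ and $i \leq j \leq n-d-1-i$, then
  $r_{d+1,j} \geq \binom{i+d}{d}$.
\end{lemma}
\begin{proof}
  Consider an $i'$-facet with $i' \leq i$, and the one-parameter family of spheres through its
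  $d$ points.
  Along this family, the number of enclosed points goes from $i' \leq j$ to
  $n-d-i' \geq j+1$, changing by one whenever the sphere passes through another point.
  At a step from $j$ to $j+1$, we see a circumsphere that encloses exactly $j$ points.
  Since $2i < n-d$, at most one orientation of a hyperplane has $i$ or fewer points on its
  positive side.
  A circumsphere is therefore found at most $d+1$ times, and the claim follows from
  Proposition~\ref{prop:facets}.
\end{proof}

\begin{theorem}
  \label{thm:all}
  Consider the sets of $n$ points in general position in $\Rspace^d$.
  \begin{enumerate}
    \item For $1 \leq m \leq n/(d+1)$, the minimum number of $d$-cells in the Delaunay mosaic of
      order $n-m$ is exactly $\binom{m+d}{d+1} - \binom{m}{d+1}$.
    \item For fixed $d$, the minimum size of the order-$k$ Delaunay mosaic is
      $\Theta(k^{d-1} n)$ if $1 \leq k \leq n/2$, and $\Theta((n-k)^d)$ if
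      $n/2 \leq k \leq n-1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By \eqref{eqn:f-from-r}, $f_{d,n-m}$ is the number of circumspheres with $i$ points outside,
  summed over $m-d \leq i \leq m-1$.
  For $0 \leq i \leq m-1$, we have $2i \leq (d+1)(m-1) \leq n-d-1$, so Lemma~\ref{lem:pencil}
  applies with $j = n-d-1-i$ and gives at least $\binom{i+d}{d}$ such spheres.
  For $-d \leq i < 0$, this binomial coefficient is zero.
  The sum of the bounds is $\binom{m+d}{d+1} - \binom{m}{d+1}$.

  To attain it, we use the configuration from \cite{AGOR09}.
  Take a simplex with the origin in its interior, and distribute the $n$ points evenly over the
  $d+1$ open rays from the origin through its vertices.
  If a subset $S$ meets every ray, then the simplex of its outermost points has all other
  points of $S$ in its interior.
  This remains true after a small perturbation into general position.
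  A sphere with no point of $S$ outside can pass only through extreme points of $S$, so
  exactly one $d$-simplex $\sigma \subseteq S$ has $\Aout(\sigma) \cap S = \emptyset$.
  Taking expectations, we get
  \begin{align*}
    (1-y)^{d+1} \sum_{\sigma} y^{\card{\Aout(\sigma)}} \equiv 1
      \qquad \text{modulo } y^{\floor{n/(d+1)}} .
  \end{align*}
  For $0 \leq i < \floor{n/(d+1)}$, there are thus exactly $\binom{i+d}{d}$ circumspheres with
  $i$ points outside.
  This proves the first claim.

  For the second claim, it suffices to count $d$-cells.
  If $k \leq n/(d+1)$, the minimum is $\mu_{d,k}$, which lies between
  $\frac{n}{d+1} \binom{k+d-2}{d-1}$ and $d n \binom{k+d-2}{d-1}$.
  If $n-k \leq n/(d+1)$, we use the first claim.
  In the remaining case, both $k$ and $n-k$ exceed $n/(d+1)$, and we need to show that the
  minimum is $\Theta(n^d)$.
  Every mosaic has at least one $d$-cell, so we may assume that $n$ is large.
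  The lower bound is then Lemma~\ref{lem:pencil} with $j = k-1$ and
  $i = \floor{n/(d+1)} - d$.

  For the upper bound, take the points $(t, t^2, \ldots, t^d)$ with $t = 1, 2, \ldots, n$.
  On this curve, $\norm{x}^2 - \varphi(x)$ is a polynomial in $t$ whose coefficients of degree
  larger than $d$ are non-negative.
  By Descartes' rule of signs, it has at most $d+1$ positive roots, counted with multiplicity.
  The points are therefore in general position, and for a $d$-simplex with parameters
  $\tau_0 < \tau_1 < \ldots < \tau_d$, the polynomial changes sign at each $\tau_i$ and is
  positive beyond $\tau_d$.
  If we fix $\tau_0, \ldots, \tau_{d-1}$, then the number of enclosed points strictly increases
  with $\tau_d$.
  Hence, $r_{d+1,j} \leq \binom{n}{d}$ for every $j$, and $f_{d,k} \leq d \binom{n}{d}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

This paper determines the minimum size of the order-$k$ Delaunay mosaic up to a constant
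factor for every order, and the exact minima of all its face numbers for
$k \leq n/(d+1)$.
We end with an extension, a consequence for algorithms, and the cases we could not decide.

\medskip \noindent
\emph{Weighted points.}
The proof of Theorem~\ref{thm:lower} uses the values $\norm{a}^2$ only to ensure that the
arrangement is simple and that every point of $S$ is a vertex of $K(S)$.
The theorem therefore holds for weighted points in general position, provided each of them has
a non-empty first-order domain, a property that passes to subsets.
In terms of arrangements, this is the assumption that every hyperplane contributes a facet to
the chamber of depth zero, which is also made by the algorithms in \cite{EdOs20,Mul90}.

\medskip \noindent
\emph{Incremental algorithms.}
An algorithm that constructs all mosaics of orders $1$ to $k$, such as the one in
\cite{EdOs20}, produces $\Omega(k^d n)$ cells on every input in general position.
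On the sets of Theorem~\ref{thm:extremal}, and for $k \leq n/d$, only $O(k^{d-1} n)$ of these
cells belong to the last mosaic.
If only this mosaic is needed, then passing through the lower orders costs a factor of
order $k$ on these sets.

\medskip \noindent
\emph{Middle orders.}
For $k$ between $n/(d+1)$ and $dn/(d+1)$, we have determined the minimum only up to a constant
factor.
The restriction comes from Helly's theorem in the proof of Lemma~\ref{lem:deep}.
For a particular set, the inequalities $f_{p,k} \geq \mu_{p,k}$ hold as long as some point
lies in the interior of the convex hull of every subset that misses fewer than $k$ points.
In the plane, the bound on the number of vertices extends to all $k \leq n/2$
\cite{AlGy86,Lee82}.
Is the same true in higher dimensions?
By Proposition~\ref{prop:three}, a positive answer would give the exact minimum in $\Rspace^3$
for all these orders.
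Our arguments do not address the maximum size of a single mosaic.

\begin{thebibliography}{99}

\bibitem{AGOR09}
O.~Aichholzer, J.~Garc\'ia, D.~Orden, and P.~Ramos.
New results on lower bounds for the number of $(\leq k)$-facets.
\emph{European J. Combin.} 30 (2009), 1568--1574. arXiv:0801.1036.

\bibitem{AlGy86}
N.~Alon and E.~Gy\H{o}ri.
The number of small semispaces of a finite set of points in the plane.
\emph{J. Combin. Theory Ser. A} 41 (1986), 154--157.

\bibitem{Bar73}
D.~Barnette.
A proof of the lower bound conjecture for convex polytopes.
\emph{Pacific J. Math.} 46 (1973), 349--354.

\bibitem{BCES21}
R.~Biswas, S.~Cultrera di Montesano, H.~Edelsbrunner, and M.~Saghafian.
Counting cells of order-$k$ Voronoi tessellations in $\Rspace^3$ with Morse theory.
In \emph{Proc. 37th Internat. Sympos. Comput. Geom.}, 2021.

\bibitem{Cla93}
K.~L. Clarkson.
A bound on local minima of arrangements that implies the upper bound theorem.
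\emph{Discrete Comput. Geom.} 10 (1993), 427--433.

\bibitem{ClSh89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{EGS25}
H.~Edelsbrunner, A.~Garber, and M.~Saghafian.
On spheres with $k$ points inside.
In \emph{Proc. 41st Internat. Sympos. Comput. Geom.}, 2025.

\bibitem{EdOs18}
H.~Edelsbrunner and G.~Osang.
The multi-cover persistence of Euclidean balls.
In \emph{Proc. 34th Internat. Sympos. Comput. Geom.}, 2018.

\bibitem{EdOs20}
H.~Edelsbrunner and G.~Osang.
A simple algorithm for higher-order Delaunay mosaics and alpha shapes.
arXiv:2011.03617, 2020.

\bibitem{Lee82}
D.-T. Lee.
On $k$-nearest neighbor Voronoi diagrams in the plane.
\emph{IEEE Trans. Comput.} 31 (1982), 478--487.

\bibitem{Mul90}
K.~Mulmuley.
Output sensitive construction of levels and Voronoi diagrams in $\Rspace^d$ of order $1$ to $k$.
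In \emph{Proc. 22nd ACM Sympos. Theory Comput.}, 1990, 322--330.

\bibitem{Mul93}
K.~Mulmuley.
Dehn--Sommerville relations, upper bound theorem, and levels in arrangements.
In \emph{Proc. 9th Sympos. Comput. Geom.}, 1993, 240--246.

\bibitem{ShHo75}
M.~I. Shamos and D.~Hoey.
Closest-point problems.
In \emph{Proc. 16th IEEE Sympos. Found. Comput. Sci.}, 1975, 151--162.

\bibitem{StWa25}
E.~Streltsova and U.~Wagner.
Linear relations between face numbers of levels in arrangements.
arXiv:2504.07752, 2025.

\bibitem{Wag06}
U.~Wagner.
On a geometric generalization of the upper bound theorem.
In \emph{Proc. 47th IEEE Sympos. Found. Comput. Sci.}, 2006, 635--645.

\bibitem{Sel26}
The sharp exponent in the second selection lemma.
arXiv:2612.38618, 2026.

\end{thebibliography}

\end{document}
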